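\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title{\bf\Large The optimal number of geodesics bifurcating\\ near a conjugate point
\footnotetext{2020 {\it Mathematics Subject Classification}. 53C22, 37J20, 58E07.\endgraf
{\it Key words and phrases.} Bifurcation, geodesic, Finsler metric, exponential map, focal point, critical group.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $v$ be a critical point of corank $k$ of the exponential map, or of a normal exponential map, of a $C^2$ Finsler metric. We prove that every neighborhood of $v$ contains $\min\{k+1,4\}$ distinct vectors with the same image. This number is optimal for every $k$ and in every dimension $n>k$, even for smooth Riemannian metrics on spheres. The lower bound is part of a bifurcation alternative that contains Lu's refinement of the Morse--Littauer theorem: if $v$ is isolated in its fibre, the bound is reached on every nearby transversal slice on one side of the conjugate point.
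\end{abstract}

\section*{Introduction}

A smooth map can be injective near a critical point, but an exponential map cannot. This is the theorem of Morse and Littauer \cite{ML}, extended to smooth Finsler metrics by Savage \cite{Sav} and reproved by Warner \cite{Wa}. Lu \cite[Theorems 5.5 and 5.6]{Lu} refined it, for $C^6$ Finsler metrics, to an alternative of Rabinowitz's type. Either infinitely many nearby geodesics reach the conjugate point, or the points of the given geodesic on both sides of it are reached by a second geodesic, or those on one side are reached by two more.

These results guarantee only two geodesics with a common endpoint, whatever the multiplicity $k$ of the conjugate point. We determine the exact number that can be guaranteed. It is $2$ for $k=1$, $3$ for $k=2$, and $4$ for every $k\ge3$.

\textsf{Lower bound}. We add to Lu's alternative a count on hypersurfaces transversal to the geodesic, and we lower the regularity of the metric from $C^6$ to $C^2$. Morse inequalities alone allow a single cancelling pair of critical points, so they do not give this count. We show that if there are too few geodesics, then exchanging a minimum with its cancelling saddle defines a continuous involution, and that this restricts the Morse index on a whole neighborhood.

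\textsf{Upper bound}. For arbitrarily large $k$ we construct a conjugate vector of multiplicity $k$ near which the exponential map is at most four-to-one.

Critical groups were used to control the Hessian index of a gradient map by Guerra and Tione \cite{GT}, in a line of work that goes back to Ball \cite{Ba}. The way we use the involution is an elementary case of Newman's theorem \cite{Ne}. Our question is a local relative of the concurrent normals problem for convex bodies (see \cite{Pa}), but no result on that problem is used.

\textsf{Structure of the paper}. Section~\ref{s1} states the results. Section~\ref{s2} reduces the problem to a family of functions on $\R^k$, and Section~\ref{s3} treats such families. Theorems~\ref{main} and~\ref{sharp} are proved in Sections~\ref{s4} and~\ref{s5}.

\medskip
\noindent\textbf{Basic assumptions and conventions}.
$M$ is a smooth $n$-manifold. $F$ is a Finsler metric on $M$, not necessarily reversible, which is $C^2$ off the zero section and has positive definite fundamental tensor $g^F$. $P\subset M$ is a $C^2$ submanifold of dimension less than $n$, and $TP^\perp$ is the set of nonzero vectors $w$ based on $P$ with $g^F_w(w,TP)=0$. We write $E$ for the normal exponential map, which is defined and $C^1$ on an open subset of $TP^\perp$. If $P=\{p\}$, then $E=\exp_p$. The length $F(w)$ of a vector is also the length of the geodesic $[0,1]\ni s\mapsto E(sw)$.

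\section{Statement of main results}\label{s1}

\begin{assumption}\label{ass}
{\rm $v\in TP^\perp$ is a critical point of $E$, with $k=\dim\ker DE(v)\ge1$, and $\gamma(\lambda)=E(\lambda v)$. We fix any smooth function $\tau$ near $\gamma(1)$ with $d\tau(\dot\gamma(1))\neq0$. For $\lambda$ near $1$, the \textsf{slice} $\Sigma_\lambda$ is the level set of $\tau$ through $\gamma(\lambda)$.}
\end{assumption}

A \textsf{side} of $1$ means one of the sets $\{\lambda<1\}$ and $\{\lambda>1\}$.

\begin{theorem}[\textsf{Alternative bifurcations with the optimal count}]\label{main}
Under Assumption~\ref{ass}, either $v$ is not isolated in $E^{-1}(\gamma(1))$, or both {\rm(A)} and {\rm(B)} hold.
\begin{enumerate}
\item[\rm(A)] {\rm(\textsf{Along the geodesic})} One of the following occurs.
\begin{enumerate}
\item[\rm(A1)] For every neighborhood $\cO$ of $v$ and all $\lambda\ne1$ close enough to $1$, the set $\cO\cap E^{-1}(\gamma(\lambda))$ contains a vector other than $\lambda v$.
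\item[\rm(A2)] There is a side of $1$ such that, for every neighborhood $\cO$ of $v$ and all $\lambda$ on this side close enough to $1$, that set contains two vectors other than $\lambda v$. If $k\ge2$ and the set is finite, they can be chosen with different lengths.
\end{enumerate}
\item[\rm(B)] {\rm(\textsf{Across the geodesic})} There is a side of $1$ such that, for every neighborhood $\cO$ of $v$ and all $\lambda$ on this side close enough to $1$, some point of $\Sigma_\lambda$ has in $\cO$ either infinitely many preimages, or at least
\[
\min\{k+1,4\}
\]
preimages which are regular points of $E$ and have pairwise different lengths.
\end{enumerate}
\end{theorem}

Without (B), and for $C^6$ metrics, this is \cite[Theorems 5.5 and 5.6]{Lu}. In the last case of (B), the inverse function theorem gives an open set of points of $M$ with that many preimages.

\begin{theorem}[\textsf{Sharpness}]\label{sharp}
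Let $n>k\ge1$. There are a $C^\infty$ Riemannian metric on $S^n$, a point $p$, a critical point $v$ of $\exp_p$ of corank $k$, and a neighborhood $\cO$ of $v$ such that every point has at most $\min\{k+1,4\}$ preimages in $\cO$.

For $k\ge3$ the example has two further properties, for $\lambda$ near $1$. Each point $\gamma(\lambda)$ has at most two preimages in $\cO$. For a suitable $\tau$, so does each point of $\Sigma_\lambda$ with $\lambda\le1$.
\end{theorem}

Thus the count in (B) cannot be raised, cannot be required on the geodesic itself, and cannot be required on both sides. Define the \textsf{local multiplicity} of $E$ at $v$ as $\inf_{\cO\ni v}\sup_{q\in M}\#(\cO\cap E^{-1}(q))$. The two theorems give:

\begin{corollary}
For all $n>k\ge1$, the least local multiplicity at a critical point of corank $k$ is $\min\{k+1,4\}$. This holds both among normal exponential maps of $C^2$ Finsler $n$-manifolds and among exponential maps of smooth Riemannian metrics on $S^n$.
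\end{corollary}

Our examples are not real-analytic. We do not decide whether analyticity forces a larger number.

\section{Reduction of the problem to one on open subsets of $\R^k$}\label{s2}

We use the standard generating function of a Lagrangian map \cite{AGV}, keeping track of regularity.

\begin{proposition}\label{red}
Under Assumption~\ref{ass} there are $C^2$ functions $f_t$ near $0\in\R^k$, depending continuously on a small real parameter $t$ in the $C^2$ topology, with the following properties.
\begin{enumerate}
\item[\rm(i)] $\nabla f_t(0)=0$, and $\nabla^2f_t(0)$ is positive definite for $t>0$ and negative definite for $t<0$.
\item[\rm(ii)] There are continuous maps $w(t,x)\in TP^\perp$ and $q(t,a)\in\Sigma_{1+t}$, with $w(t,0)=(1+t)v$ and $q(t,0)=\gamma(1+t)$, such that $w(t,\cdot)$ takes the solutions near $0$ of
\begin{equation}\label{eq}
\nabla f_t(x)=a
\end{equation}
bijectively to the preimages of $q(t,a)$ near $v$. Nondegenerate solutions correspond to regular points of $E$.
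\item[\rm(iii)] At a solution of \eqref{eq}, the number $f_t(x)-a\cdot x+\frac12F(w(t,x))^2$ depends only on $(t,a)$.
\end{enumerate}
\end{proposition}

\begin{proof}[\bf Proof]
{\bf Step 1} ({\it The generating function}).
The Legendre map $\mathcal L(w)=g^F_w(w,\cdot)$ is a $C^1$ diffeomorphism off the zero sections. It takes $TP^\perp$ to the conormal bundle $N^*P$ minus its zero section. The Hamiltonian $H=\frac12F^2\circ\mathcal L^{-1}$ is $C^2$, is homogeneous of degree two, and has positive definite fibre Hessian. Its flow $\varphi^s$ is $C^1$ and symplectic. So $\iota=\varphi^1\circ\mathcal L$ is a $C^1$ Lagrangian immersion of the domain of $E$ into $T^*M$, and it lifts $E$. By homogeneity the Liouville form $\vartheta$ satisfies $(\varphi^1)^*\vartheta=\vartheta+dH$. Since $\vartheta$ vanishes on $N^*P$, we get $\iota^*\vartheta=d(F^2/2)$.

The image of $DE(v)$ contains $\dot\gamma(1)$. Hence there are coordinates $(a,b)\in\R^k\times\R^{n-k}$ near $\gamma(1)$ such that this image is $\ker da$ and $\tau$ is one of the coordinates $b$. Let $(x,\eta)$ be the dual momenta. The vertical part of a Lagrangian subspace is the annihilator of its projection. So the vertical part of the image of $D\iota(v)$ is the space of $x$-directions, and $(x,b)\circ\iota$ is a $C^1$ chart near $v$. In this chart $S=x\cdot a-F^2/2$ satisfies $dS=a\cdot dx-\eta\cdot db$. Thus $S$ is $C^2$ and
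\[
E(x,b)=(\nabla_xS(x,b),b).
\]
Let $(x_\lambda,b_\lambda)$ and $(a_\lambda,b_\lambda)$ be the coordinates of $\lambda v$ and $\gamma(\lambda)$. With $\lambda=1+t$, put
\[
f_t(x)=S(x_\lambda+x,b_\lambda)-a_\lambda\cdot x,\quad
w(t,x)=(x_\lambda+x,b_\lambda),\quad q(t,a)=(a_\lambda+a,b_\lambda).
\]
Then (ii), (iii) and $\nabla f_t(0)=0$ follow directly.

{\bf Step 2} ({\it The Hessian}).
The Lagrangian subspaces $\ell(\lambda)=D\varphi^\lambda(T_{\mathcal Lv}N^*P)$ form a $C^1$ family. Fix $u\in\R^k$, and let $X(\lambda)\in\ell(\lambda)$ be the vector with $dx(X)=u$ and $db(X)=0$. Since $\varphi^1(\lambda\xi)=\lambda\varphi^\lambda(\xi)$, we have
\[
da(X(\lambda))=\lambda\,\nabla^2f_{\lambda-1}(0)u .
\]
The vector $X(1)$ is vertical and points in the $x$-direction $u$. In particular $\nabla^2f_0(0)=0$.

Let $J(\lambda)\in\ell(\lambda)$ solve the linearized Hamiltonian equation with $J(1)=X(1)$. The section $X-J$ of $\ell$ vanishes at $1$, so its derivative there lies in $\ell(1)\subset\ker da$. Hence $da(X'(1))=da(J'(1))=H_{xx}u$. Therefore $\nabla^2f_t(0)=tH_{xx}+o(t)$, where $H_{xx}$ is evaluated at $\iota(v)$ and is positive definite.
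\end{proof}

\section{An abstract bifurcation theorem}\label{s3}

\subsection{Preliminaries}

Let $f$ be $C^2$ near a closed ball $N\subset\R^k$. The ball is \textsf{isolating} for $f$ if no complete orbit of $-\nabla f$ contained in $N$ meets $\partial N$. In that case let $\Pi(f,N)$ be the Poincar\'e polynomial, in the variable $s$ and over $\mathbb Z_2$, of the Conley index. We use the following standard facts \cite{Co,CZ,Ch,Mc}.
\begin{enumerate}
\item[(M1)] A $C^2$-small perturbation of $f$ keeps $N$ isolating and does not change $\Pi(f,N)$.
\item[(M2)] If an interior point $x$ is the only critical point in $N$, then $N$ is isolating, and $\Pi_x=\Pi(f,N)$ is the Poincar\'e polynomial of the critical groups at $x$. It equals $s^m$ if $x$ is nondegenerate of index $m$. We have $\Pi_x(0)\ne0$ if and only if $x$ is a local minimum, and then $\Pi_x=1$. Replacing $f$ by $-f$ replaces $\Pi_x(s)$ by $s^k\Pi_x(1/s)$.
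\item[(M3)] If $N$ is isolating and contains finitely many critical points, then
\[
\textstyle\sum_x\Pi_x=\Pi(f,N)+(1+s)Q
\]
for a polynomial $Q$ with nonnegative integer coefficients.
\end{enumerate}
An isolated critical point $x$ has \textsf{type} $i$ if the coefficient of $s^i$ in $\Pi_x$ is nonzero. By (M1)--(M3), types \textsf{persist}: in a given small ball about $x$, every sufficiently small perturbation of $f$ with finitely many critical points has a critical point of type $i$. We also use Sard's theorem for the $C^1$ map $\nabla f$ between spaces of equal dimension.

The first lemma is due to Hartman and Nirenberg \cite{HN}. We include the short proof.

\begin{lemma}\label{HN}
If $f$ is $C^2$ and $\det\nabla^2f\equiv0$ near $0$, then $\nabla f$ is constant on a segment issuing from $0$.
\end{lemma}

\begin{proof}[\bf Proof]
Let $m<k$ be the upper limit at $0$ of the rank of $\nabla^2f$. We may assume $m>0$. Choose a ball about $0$ on which the rank is at most $m$. Take a point of rank $m$ in it, and coordinates $(y,z)\in\R^m\times\R^{k-m}$ with $f_{yy}$ invertible at that point.

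Wherever $f_{yy}$ is invertible, $p=f_y$ and $z$ are local coordinates. The function $u(p,z)=p\cdot y-f$ is $C^2$, with $u_p=y$, $u_z=-f_z$ and $u_{pp}=f_{yy}^{-1}$. The rank condition gives $u_{zz}=0$, so $u$ is affine in $z$. Hence, when only $z_1$ varies, $\nabla f$ is constant, while $y$ and $f_{yy}^{-1}$ are affine in $z_1$.

We obtain a segment on which $\nabla f$ is constant and $f_{yy}A=I$, with $A$ affine. This identity passes to an endpoint inside the ball. So $f_{yy}$ is invertible there, and the segment can be prolonged. It therefore reaches the boundary of the ball. Now let the chosen point tend to $0$ and take a limit of these segments.
\end{proof}

The next lemma is the main step. Write $f^a(x)=f(x)-a\cdot x$ and $g=\nabla f|_N$.

\begin{lemma}\label{pair}
Let $V\subset\R^k$ be open. Suppose that for each $a\in V$ the ball $N$ is isolating for $f^a$, with the same polynomial $\Pi$, and that $\Pi(0)=0$ and $\Pi\ne s$. Suppose that every fibre of $g$ over $V$ is finite and that the regular ones have at most three points. Let $x_*\in\Omega:=g^{-1}(V)$ be a point where $\nabla^2f$ is positive definite.

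Then $\Pi=0$ or $\Pi=s^m$ with $m\ge2$. Moreover, the component $\Omega_*$ of $\Omega$ containing $x_*$ has no point where $\nabla^2f$ is nondegenerate of index at least $2$.
\end{lemma}

\begin{proof}[\bf Proof]
The set $\Omega$ misses $\partial N$, so it is open in $\R^k$. Let $U$ be the set of $a\in V$ for which $f^a$ has a critical point of type $0$ in $N$. It contains $g(x_*)$ and is open by persistence.

{\bf Step 1} ({\it Two continuous branches}).
For $a\in U$, (M3) and $\Pi(0)=0$ give $Q(0)\ge1$. So $f^a$ also has a critical point of type $1$. If $a\in U$ is a regular value, then $\Pi(1)+2Q(1)\le3$, whence $Q=1$ and $\Pi(1)\le1$. This proves the assertion on $\Pi$. It also shows that such a fibre has exactly one point of index $0$ and exactly one of index $1$.

By persistence and the density of regular values, for \emph{every} $a\in U$ and $i\in\{0,1\}$ there is exactly one critical point $x_i(a)$ of type $i$. The two points differ by (M2). Persistence and uniqueness make $x_0$ and $x_1$ continuous. They are injective because $g\circ x_i=\mathrm{id}$. By invariance of domain, $x_0(U)$ and $x_1(U)$ are disjoint open sets. Let $W$ be their union.

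{\bf Step 2} ({\it An involution}).
Define $T:\Omega\to\Omega$ by exchanging $x_0(a)$ and $x_1(a)$ for each $a\in U$, and fixing every point outside $W$. We claim that $T$ is continuous. It suffices to show that $T(y_j)\to y$ whenever $y_j\in W$ tend to $y\in\Omega\setminus W$.

Put $a_j=g(y_j)$ and $a=g(y)$. Then $a\notin U$, since otherwise the continuity of $x_0$ and $x_1$ would give $y\in W$. Along a subsequence, $x_0(a_j)\to z_0$ and $x_1(a_j)\to z_1$. Both limits lie in $g^{-1}(a)$, and one of them is $y$.

Suppose $z_0\ne z_1$. Take a small closed ball $D$ about $z_0$ containing no other point of $g^{-1}(a)$. For large $j$ it is isolating for $f^{a_j}$, with polynomial $\Pi_{z_0}$. It contains a critical point of $f^{a_j}$ of type $0$ and none of type $1$. Relation (M3) in $D$ then gives $Q(0)=0$ and $\Pi_{z_0}(0)\ge1$. Thus $a\in U$, a contradiction. So $z_0=z_1=y$, and the claim follows.

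{\bf Step 3} ({\it Orientation}).
Being a continuous involution, $T$ is a homeomorphism. Suppose that $W$ misses a nonempty open subset of $\Omega_*$. Then $T$ is the identity on that subset, so it maps the connected set $\Omega_*$ to itself and preserves its orientation. Now take a regular value $a$ so close to $g(x_*)$ that $x_0(a)\in\Omega_*$. Near $x_0(a)$ we have $T=x_1\circ g$. This map has negative Jacobian, because the Hessians at $x_0(a)$ and $x_1(a)$ have indices $0$ and $1$. This contradiction shows that $W\cap\Omega_*$ is dense in $\Omega_*$.

The points where $\nabla^2f$ is nondegenerate of index at least $2$ form an open set disjoint from $W$. Hence $\Omega_*$ contains none.
\end{proof}

\subsection{Counting solutions}

\begin{assumption}\label{ass2}
{\rm The functions $f_t$ are $C^2$ near $0\in\R^k$, depend continuously on $t$ in the $C^2$ topology, and satisfy Proposition~\ref{red}(i). The origin is an isolated critical point of $f_0$, with polynomial $\Pi$.}
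\end{assumption}

We call the right side \textsf{$j$-rich} if the following holds: for every neighborhood of $0$ and all sufficiently small $t>0$, there is an $a$ for which \eqref{eq} has in that neighborhood infinitely many solutions or at least $j$ nondegenerate ones. The left side is treated in the same way, with $t<0$. Replacing $f_t$ by $-f_{-t}$ exchanges the two sides and replaces $\Pi(s)$ by $s^k\Pi(1/s)$.

\begin{theorem}\label{abs}
Under Assumption~\ref{ass2} the following hold.
\begin{enumerate}
\item[\rm(a)] The right side is $4$-rich if $\Pi\notin\{0,1,s\}$. The left side is $4$-rich if $\Pi\notin\{0,s^{k-1},s^k\}$.
\item[\rm(b)] If $\Pi=0$ and $k\ge2$, at least one side is $4$-rich.
\item[\rm(c)] In all cases, at least one side is $\min\{k+1,4\}$-rich.
\end{enumerate}
\end{theorem}

\begin{proof}[\bf Proof]
Let $N$ be any closed ball about $0$ containing no other critical point of $f_0$. By (M1) there is an open ball $V$ about $0$ such that $N$ is isolating for $f_t^a$, with polynomial $\Pi$, for all $a\in V$ and all small $t$. The solutions of \eqref{eq} in $N$ tend to $0$ as $(t,a)\to0$.

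(a) Suppose that the right side is not $4$-rich and that $\Pi\notin\{1,s\}$. Then $\Pi(0)=0$ by (M2). If $N$ is small enough, there are $t_j\downarrow0$ for which $f_{t_j}$ satisfies the hypotheses of Lemma~\ref{pair} with $x_*=0$. Choose a ball $B\subset N$ about $0$ with $\nabla f_t(B)\subset V$ for all small $t$. Then $B\subset\Omega_*$ for large $j$. Applying the lemma and letting $j\to\infty$, we obtain:
\begin{equation}\label{index}
\text{wherever $\nabla^2f_0$ is nondegenerate in $B$, its index is at most $1$.}
\end{equation}
The lemma also gives $\Pi=0$ or $\Pi=s^m$ with $m\ge2$. In the second case, (M3) at a small regular value of $\nabla f_0$ produces a point of index $m$ in $B$, contrary to \eqref{index}. So $\Pi=0$. The left side follows by symmetry.

(b) Suppose that neither side is $4$-rich. By \eqref{index} and its mirror image, every point near $0$ where $\nabla^2f_0$ is nondegenerate has index at most $1$ and at least $k-1$. For $k\ge3$ there is no such point.

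For $k=2$ all such points have index $1$. If they accumulated at $0$, some small regular value of $\nabla f_0$ would have a nonempty fibre consisting of points of index $1$. This contradicts (M3) at $s=-1$, since $\Pi=0$.

In both cases $\det\nabla^2f_0\equiv0$ near $0$. By Lemma~\ref{HN}, the origin is not an isolated critical point of $f_0$, a contradiction.

(c) For $k\ge2$, parts (a) and (b) leave only $\Pi\in\{1,s\}\cap\{s^{k-1},s^k\}$, that is, $k=2$ and $\Pi=s$. It remains to treat this case and the case $k=1$. If $k=1$, we may assume by symmetry that $\Pi\ne1$. So $\Pi(0)=0$ in both cases. For small $t>0$, a sufficiently small regular value of $\nabla f_t$ has a preimage of index $0$. Then $Q\neq0$ in (M3), and the fibre has at least $\Pi(1)+2$ points. This number is at least $2$, and it is $3$ when $\Pi=s$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s4}

Suppose that $v$ is isolated in its fibre. The family of Proposition~\ref{red} then satisfies Assumption~\ref{ass2}.

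\medskip
\noindent{\bf Step 1} ({\it Proof of} (B)).
Apply Theorem~\ref{abs}(c) and Proposition~\ref{red}(ii). Only the assertion on lengths remains. Distinct nondegenerate solutions of \eqref{eq} continue to $C^1$ functions $x^i(a)$. The critical values $f_t(x^i(a))-a\cdot x^i(a)$ have the pairwise different gradients $-x^i(a)$. So they are pairwise different for a dense set of nearby $a$. By Proposition~\ref{red}(iii), so are the lengths.

\medskip
\noindent{\bf Step 2} ({\it Proof of} (A)).
This is the usual Morse-theoretic argument for Rabinowitz's alternative \cite{Ra}. Let $N$ be an arbitrarily small closed ball about $0$, and let $t\ne0$ be small. If $0$ is the only critical point of $f_t$ in $N$, then $\Pi\in\{1,s^k\}$ by (M1) and (M2). Hence (A1) holds when $\Pi\notin\{1,s^k\}$.

In the remaining cases we may assume by symmetry that $\Pi=1$. Then $0$ is a strict local minimum of $f_0$. For small $t<0$, the function $f_t$ attains its minimum over $N$ at an interior point, which is not the local maximum $0$. If $f_t$ has infinitely many critical points in $N$, there is nothing more to prove. Suppose it has finitely many.

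If some nonzero critical point is not a local minimum, we have two nonzero critical points with different values, hence with different lengths. Otherwise there are $m$ nonzero critical points, all local minima, and (M3) reads $s^k+m-1=(1+s)Q$. Since $Q$ has nonnegative coefficients, this forces $k=1$ and $m=2$. Thus (A2) holds. \hfill$\Box$

\section{Proof of Theorem~\ref{sharp}}\label{s5}

\subsection{Reduction to functions on a sphere}

Let $\xi_*=(0,\dots,0,1)\in S^k\subset\R^{k+1}$. Let $h$ be a smooth function near $\xi_*$ on $S^k$ whose $2$-jet at $\xi_*$ vanishes. Extend $h$ homogeneously of degree one, and put
\[
\mathcal N(\xi,s)=\nabla h(\xi)+(1-s)\xi,\qquad \xi\in S^k,\ s\in\R.
\]
This map has corank $k$ at $(\xi_*,1)$. The next lemma uses a gluing of the kind found in \cite{We,GS}.

\begin{lemma}\label{glue}
For each $n>k$ there are a smooth Riemannian metric on $S^n$, a point $p$ and a vector $v\in T_pS^n$ such that, in suitable charts, the germ of $\exp_p$ at $v$ is the germ of $\mathcal N\times\mathrm{id}_{\R^{n-k-1}}$ at $(\xi_*,1,0)$. The vector $\lambda v$ corresponds to $(\xi_*,2\lambda-1,0)$.
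\end{lemma}

\begin{proof}[\bf Proof]
Near $\xi_*$, the map $\xi\mapsto\nabla h(\xi)+\xi$ parametrizes a hypersurface through $\xi_*$ with unit normal $\xi$, and $\mathcal N$ is its inward normal map. Its product with $\R^{n-k-1}$ is a radial graph near $(\xi_*,0)$. So near that point it is the boundary of a smooth compact domain $D\subset\R^n$, star-shaped about $0$.

Near $\partial D$ the Euclidean metric is $du^2+g_u$, where $u$ is the outward distance. Identify $\partial D$ radially with $S^{n-1}$. Attach to $D$ a unit ball with center $p$ and metric $d\rho^2+\tilde g_\rho$ in polar coordinates. Here $\tilde g_\rho$ is any smooth family of metrics on $S^{n-1}$ that equals $\rho^2g_{\rm round}$ near $\rho=0$ and $g_{1-\rho}$ near $\rho=1$.

The result is a smooth metric on $S^n$. Unit speed geodesics from $p$ reach $\partial D$ at time $1$ and continue as its inward normals. Let $v$ be the vector of length $2$ whose geodesic passes through $(\xi_*,0)$ at half time.
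\end{proof}

The preimages of $q$ under $\mathcal N$ correspond to the solutions $\xi\in S^k$ of
\begin{equation}\label{crit}
\nabla h(\xi)-q\in\R\xi,
\end{equation}
that is, to the critical points of $h-\langle q,\cdot\rangle$ on $S^k$. We must count those near $\xi_*$, for small $q$. We denote the last coordinate of $q$ by $-t$ and take $\tau=t$. On $\gamma$ we have $t=2(\lambda-1)$, and all other coordinates of $q$ vanish.

\subsection{The cases $k=1$ and $k=2$}

For $k=1$ take $h=\xi_1^3/3$ on $S^1$. The equation is $\xi_1^2-t\xi_1(1-\xi_1^2)^{-1/2}=q_1$. Its left side is strictly convex near $0$ for small $t$, so there are at most two solutions.

For $k=2$ take $h=(\xi_1^4-\xi_2^4)/4$ on $S^2$. With $\xi_3=e^{-\nu}$ and $\mu=te^\nu$, the equations are
\[
\xi_1^3-\mu\xi_1=q_1,\qquad \xi_2^3+\mu\xi_2=-q_2 .
\]
For $t=0$ there is at most one solution. By symmetry let $t>0$. The second equation determines $\xi_2=Y(\nu)$. With $b=\mu/(3Y^2+\mu)\in(0,1]$ we have
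\[
Y'=-bY,\qquad b'=b(1-b)(1+2b).
\]
Suppose there is a solution with $|\xi_1|,|\xi_2|\le\varepsilon$. Then $Y$ and its first three derivatives are $O(\varepsilon)$ on $|\nu|\le1$, uniformly in $q$. For small $\varepsilon$, the relation $\xi_1^2=1-e^{-2\nu}-Y(\nu)^2$ therefore defines $\nu$ as a function of $\xi_1\in[-\varepsilon,\varepsilon]$ with uniformly bounded $C^3$ norm. The third derivative of $\xi_1^3-te^{\nu(\xi_1)}\xi_1$ is $6+O(t)>0$. So there are at most three solutions.

\subsection{The case $k\ge3$}

In this example one of the equations fixes the scale of a solution. At each scale at most one of the other $k-1$ equations can degenerate.

\medskip
\noindent{\bf Step 1} ({\it The function $h$}).
For $L<0$ and $\sigma\in\R$ put
\begin{gather*}
\alpha=e^L,\qquad r=L^{-2},\qquad \beta=\frac{dr}{dL}=2r^{3/2},\\
y=r-\sigma^2,\qquad \zeta=\tfrac23\sigma^3+\beta\sigma,\qquad z=\zeta-y,\qquad \Psi=\alpha\beta\sigma .
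\end{gather*}
Given $(z,y)\ne(0,0)$ with $y\ge0$, the equation
\[
\tfrac23\sigma^3+2\sigma(y+\sigma^2)^{3/2}=z+y
\]
has a unique solution $\sigma$, and $r=y+\sigma^2>0$. The $\sigma$-derivative of the left side is at least $2r^{3/2}$. So $(L,\sigma)$ are smooth coordinates on the punctured closed half-plane, and $r\to0$ exactly when $(z,y)\to0$. Each derivative of $L$ or $\sigma$ with respect to $(z,y)$ is bounded near the origin by a power of $1/r$. Since $\alpha=\exp(-r^{-1/2})$, the function $\Psi(z,y)$ extends smoothly to the origin and vanishes there to infinite order.

Differentiating gives
\[
d\Psi=\alpha\sigma\,dr+\alpha\,(d\zeta-2\sigma^2d\sigma)=\alpha\,dz+\alpha(1+\sigma)\,dy .
\]
Consequently
\[
\Psi-z\Psi_z-2y\Psi_y=-\alpha\kappa,\qquad\text{where }\ \kappa=\tfrac23\sigma^3+(1+2\sigma)y .
\]
Write $\xi=\xi_{k+1}\,(z,x_1,\dots,x_{k-1},1)$ and define
\[
h(\xi)=\xi_{k+1}\,\Psi\Big(z,\ \tfrac12\sum_{i=1}^{k-1}i\,x_i^2\Big).
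\]
This function is smooth, homogeneous of degree one, and flat at $\xi_*$.

\medskip
\noindent{\bf Step 2} ({\it The equations}).
Let $q=(q_0,q_1,\dots,q_{k-1},-t)$. The point $\xi_*$ solves \eqref{crit} exactly when $q_0=\dots=q_{k-1}=0$. For $\xi\neq\xi_*$, write \eqref{crit} as $\nabla h-q=\mu\,(z,x,1)$. The last component gives $\mu=t-\alpha\kappa$. With $\chi_i=i(1+\sigma)+\kappa$, we are left with the following system in the unknowns $(L,\sigma,x)$:
\begin{gather}
\alpha(1+\kappa z)-tz=q_0,\label{e0}\\
(\alpha\chi_i-t)\,x_i=q_i\quad(1\le i\le k-1),\qquad \tfrac12\sum_i i\,x_i^2=y.\label{ei}
\end{gather}
We count the solutions with $r\le r_0$, for $|q|\le\varepsilon_0$. Constants in $O(\cdot)$ depend only on $k$. The symbol $o(1)$ denotes a quantity that is uniformly as small as we wish once $r_0$ and $\varepsilon_0$ are small.

Every solution has $\sigma^2\le r$. On the larger region $\sigma^2\le4r$, each $\phi\in\{y,z,\kappa\}$ satisfies, as a function of $(L,\sigma)$,
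\begin{equation}\label{est}
\phi=O(r),\quad \phi_\sigma=O(r^{1/2}),\quad \phi_{\sigma\sigma}=O(1),\quad \phi_L,\ \phi_{L\sigma},\ \phi_{LL}=O(\beta).
\end{equation}
Hence $\kappa z$ and its derivatives of order at most two are $O(r)$. Also $\beta_L,\beta_{LL}=o(\beta)$. Finally, $\alpha r^{-3/4}=e^L|L|^{3/2}$ increases with $L$ in the range considered.

\medskip
\noindent{\bf Step 3} ({\it Some solution $\xi\neq\xi_*$ satisfies $|t|\le\alpha r^{-3/4}$}).
Mark the values at this solution by the subscript $1$. By \eqref{e0} and \eqref{est}, $q_0=\alpha_1(1+o(1))>0$. In particular $\xi_*$ is not a solution.

A solution with $L\ge L_1$ also satisfies $|t|\le\alpha r^{-3/4}$, and hence $q_0=\alpha(1+o(1))$. A solution with $L\le L_1$ has $tz=O(\alpha_1r_1^{1/4})$. In both cases $L=L_1+o(1)$. So all solutions lie in the rectangle $|L-L_1|\le1$, $\sigma^2\le2r_1$, on which $r=r_1(1+o(1))$.

Put $\theta=t/\alpha_1$ and $m=1+|\theta|=O(r^{-3/4})$. Equation \eqref{e0} becomes
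\[
Z:=e^{L-L_1}(1+\kappa z)-\theta z=q_0/\alpha_1 .
\]
On the rectangle, both $Z$ and $Z_L$ equal $e^{L-L_1}+o(1)$, and
\[
Z_{LL},\ Z_{L\sigma}=O(1),\qquad Z_\sigma=O(mr^{1/2}),\qquad Z_{\sigma\sigma}=O(m).
\]
So the equation defines a graph $L=L(\sigma)=L_1+o(1)$ over the whole interval $\sigma^2\le2r_1$. Let primes denote derivatives along this graph. Since $mr=o(1)$, we get $L'=O(mr^{1/2})$ and $L''=O(m)$. It follows that
\[
y'=O(r^{1/2}),\qquad y''=-2+o(1).
\]
The functions $\ell_i=e^{L-L_1}\chi_i-\theta$ satisfy
\[
\ell_i=i-\theta+o(1),\qquad \ell_i'=i+o(m),\qquad \ell_i''=O(m).
\]
The first equations in \eqref{ei} read $\ell_ix_i=\hat q_i$, where $\hat q_i=q_i/\alpha_1$.

Call $i$ \textsf{resonant} if $|i-\theta|<\frac12$. At most one index is resonant. For a nonresonant index $j$ we have $m/\ell_j=O(1)$, and $\ell_j$ varies along the graph by a factor $1+o(1)$. The function $\frac j2x_j^2=j\hat q_j^2/(2\ell_j^2)$ is at most $r_1$ at the marked solution. So this function and its first two derivatives are $O(r)$ on the whole graph. Therefore
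\[
R=y-\sum_{j\text{ nonresonant}}\frac{j\hat q_j^2}{2\ell_j^2}
\qquad\text{satisfies}\qquad R'=O(r^{1/2}),\quad R''=-2+o(1).
\]
If no index is resonant, the solutions correspond to the zeros of the strictly concave function $R$. There are at most two.

If $i$ is resonant, then $m=O(1)$. So $\ell=\ell_i$ is a coordinate on the graph, and
\[
\frac{d^2R}{d\ell^2}=\frac{R''-R'\ell''/\ell'}{(\ell')^2}<0 .
\]
The solutions correspond to the pairs $(\ell,x_i)$ with $\ell x_i=\hat q_i$ and $\frac i2x_i^2=R(\ell)$. If $\hat q_i\ne0$, they are the zeros of $R(\ell)-i\hat q_i^2/(2\ell^2)$, which is strictly concave on each side of $\ell=0$. If $\hat q_i=0$, at most two solutions have $x_i=0$ and at most two have $\ell=0$. In either case there are at most four.

\medskip
\noindent{\bf Step 4} ({\it Every solution $\xi\ne\xi_*$ satisfies $|t|>\alpha r^{-3/4}$}).
We show that there are at most two solutions. If $t=0$, only $\xi_*$ can be one. Let $t\ne0$, and let $L_*$ be the large negative root of $e^{L}|L|^{3/2}=|t|$. For $L\le L_*$ we have $|\alpha/t|\le r^{3/4}$. So \eqref{ei} determines $x$ in terms of $(L,\sigma)$, and reduces to
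\[
y=y_0\Big(1+\frac\alpha t\,\psi\Big),\qquad y_0=\sum_i\frac{i\,q_i^2}{2t^2}.
\]
Here $\psi$ is a convex combination of the functions
\[
\frac t\alpha\Big[\Big(1-\frac\alpha t\chi_i\Big)^{-2}-1\Big]
=\chi_i\Big(2-\frac\alpha t\chi_i\Big)\Big(1-\frac\alpha t\chi_i\Big)^{-2},
\]
and we set $\psi=0$ if $y_0=0$. Thus $\psi$ and its derivatives of order at most two are $O(1)$.

All solutions other than $\xi_*$ lie in the region $\mathcal D=\{L\le L_*,\ 2r\ge\max(y_0,\sigma^2)\}$. Since $z=\zeta-y$, the system becomes
\begin{gather}
Z:=r-\sigma^2-y_0-y_0\frac\alpha t\psi=0,\label{ea}\\
G-t\zeta=q_0-ty_0,\qquad G:=\alpha(1+\omega),\quad \omega:=\kappa z+y_0\psi.\label{eb}
\end{gather}
On $\mathcal D$, the function $\omega$ and its derivatives of order at most two are $O(r)$. Those of $y_0\alpha\psi/t$ are $O(r^{7/4})=o(\beta)$.

In particular $Z_L=\beta(1+o(1))>0$. Moreover $Z<0$ on the lower boundary $2r=\max(y_0,\sigma^2)$, and $Z(L_*,\cdot)$ is concave. Hence for $y_0>0$ the curve \eqref{ea}, if nonempty, is a graph $L=L(\sigma)$ over an interval. For $y_0=0$ it is the curve $r=\sigma^2$, a graph over an interval with $\sigma=0$ removed.

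We claim that along this curve $G$ is a strictly convex function of $\zeta$. Put $X=\sigma^2/\beta$. Differentiating \eqref{ea} gives
\[
L'=\frac{2\sigma}\beta+o\Big(1+\frac{|\sigma|}\beta\Big),\qquad
(L')^2=\frac{4X+o(1+X)}\beta,\qquad L''=\frac{2+o(1+X)}\beta .
\]
It follows that
\begin{align*}
G'&=\alpha\Big[\frac{2\sigma}\beta+o\Big(1+\frac{|\sigma|}\beta\Big)\Big],&
G''&=\frac\alpha\beta\,\big[2+4X+o(1+X)\big],\\
\zeta'&=\beta\,\big[1+2X+o(1+X)\big],&
\zeta''&=4\sigma+o\big(\beta+|\sigma|(1+X)\big).
\end{align*}
Thus $\zeta'>0$, and
\[
G''\zeta'-G'\zeta''=\alpha\big[2+8X^2+o\big((1+X)^2\big)\big]>0 .
\]
This proves the claim on each component of the curve.

If $y_0=0$, add the point $\sigma=0$, with $G=\zeta=0$. It represents $\xi_*$, and it satisfies \eqref{eb} exactly when $\xi_*$ is a solution. The extended function $G$ is continuous, is strictly convex in $\zeta$ on each side of this point, and has its minimum there. So it is strictly convex on the whole interval.

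In all cases \eqref{eb} has at most two solutions on the curve.

\medskip
\noindent{\bf Step 5} ({\it Conclusion}).
By Steps 3 and 4, every fibre of $\mathcal N$ has at most four points near $(\xi_*,1)$. A fibre with more than two points can occur only in the resonant case of Step 3, which requires $q_0>0$ and $t>0$. On $\gamma$ we have $q_0=0$, and on $\Sigma_\lambda$ with $\lambda\le1$ we have $t\le0$. Together with Lemma~\ref{glue}, this proves Theorem~\ref{sharp}. \hfill$\Box$

\end{document}
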